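# A short proof of the consistency and asymptotic normality of matrix decomposition factor analysis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Terada proved that the matrix decomposition factor analysis (MDFA) estimator is strongly consistent and asymptotically normal. His proof identifies the profiled loss with a squared Bures–Wasserstein distance and applies the theory of minimum discrepancy estimators. We give a direct proof that never computes the profiled loss. MDFA finds the matrix nearest to the data whose covariance fits the model exactly. Comparison with one such matrix gives consistency. Lagrange's rule gives a polynomial identity whose linear part yields the limit law. The proof also shows that Terada's assumption of a nonsingular Hessian is unnecessary.

## 1. The theorems

All matrix norms and inner products are Frobenius. We write $\mathrm{Sym}$ for the space of symmetric $p\times p$ matrices.

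Fix positive constants $c_\Lambda,c_L,c_U$. Let $\Theta_\Phi$ be the compact set of matrices $\Phi=[\Lambda,\Psi]$ such that $\Lambda\in\mathbb R^{p\times m}$ has $|\lambda_{jk}|\le c_\Lambda$, and $\Psi$ is $p\times p$ diagonal with $c_L\le|\psi_{jj}|\le c_U$. Every $\Phi\Phi^\top=\Lambda\Lambda^\top+\Psi^2$ is then positive definite.

Let $x_1,x_2,\ldots\in\mathbb R^p$ be i.i.d. with mean $\mu$ and covariance $\Sigma_0=\Phi_0\Phi_0^\top$, where $\Phi_0=[\Lambda_0,\Psi_0]\in\Theta_\Phi$. For $n>m+p$, let $X$ be the column-centered $n\times p$ data matrix, and put

$$S=X^\top X/n,\qquad \Delta=S-\Sigma_0,\qquad \delta=\|\Delta\|.$$

An *MDFA estimator* is any measurable choice of minimizer of

$$L_n(\Phi)=\min_{Z\in\mathcal Z}\frac1n\|X-Z\Phi^\top\|^2,\qquad 
\mathcal Z=\{Z\in\mathbb R^{n\times(m+p)}:\mathbf 1^\top Z=0,\ Z^\top Z=nI\}.$$

Terada's statements also mention the squared Bures–Wasserstein distance

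$$d^2(\Sigma,S)=\operatorname{tr}\Sigma+\operatorname{tr}S-2\operatorname{tr}\{(\Sigma^{1/2}S\Sigma^{1/2})^{1/2}\}.$$

**Theorem 1 (consistency).** *Let $\hat\Phi_n$ minimize $L_n$ over $\Theta_\Phi$. Almost surely,*

$$d^2(\hat\Phi_n\hat\Phi_n^\top,\Sigma_0)\to0
\qquad\text{and}\qquad
\operatorname{dist}\bigl(\hat\Phi_n,\{\Phi\in\Theta_\Phi:\Phi\Phi^\top=\Sigma_0\}\bigr)\to0 .$$

For the limit law, fix the rotation by requiring $\lambda_{jk}=0$ for $j<k$. Let $\theta\in\mathbb R^q$ list the remaining loadings and the unique variances $u_j=\psi_{jj}^2$, so that

$$\Sigma(\theta)=\Lambda\Lambda^\top+\operatorname{diag}(u).$$

Let $\Theta$ be the set of $\theta$ obeying the bounds above. It does not matter here whether the bounds are strict. Let $\hat\theta_n$ minimize $L_n$ over $\Theta$, with the column signs of $\hat\Lambda$ chosen so that $\hat\lambda_{jj}\ge0$.

For positive definite $M$, define an operator on $\mathrm{Sym}$ by

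$$A_M(K)=KM+MK .$$

Since $\langle K,A_M(K')\rangle=2\operatorname{tr}(KMK')$, this operator is self-adjoint and positive definite, hence invertible. Put $W=A_{\Sigma_0}^{-1}$. Let $D=\Sigma'(\theta_0):\mathbb R^q\to\mathrm{Sym}$ be the derivative at the true parameter, and let $D^*$ be its adjoint.

**Theorem 2 (asymptotic normality).** *Suppose that the true parameter $\theta_0$ is interior to $\Theta$ and that $(\Lambda_0)_{jj}>0$ for $j\le m$. Suppose also that the Anderson–Rubin condition holds: after any row of $\Lambda_0$ is deleted, two disjoint submatrices of rank $m$ remain. Then $D$ is injective, so that*

$$J=(D^*WD)^{-1}D^*W$$

*is defined, and the following hold.*

**(a)** *There are $\varepsilon,C>0$, independent of $n$ and of the data, such that*

$$\|\hat\theta_n-\theta_0-J\Delta\|\le C\delta^2\qquad\text{whenever }\delta\le\varepsilon .$$

**(b)** *If $E\|x_1\|^4<\infty$, then $\sqrt n(\hat\theta_n-\theta_0)\Rightarrow N(0,J\Gamma J^\top)$. Here $\Gamma$ is the asymptotic covariance of $\sqrt n\operatorname{vech}\Delta$, and $J$ is written as a matrix acting on $\operatorname{vech}\Delta$.*

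**(c)** *Let $L(\theta,S)=d^2(\Sigma(\theta),S)$. At $(\theta_0,\Sigma_0)$, the Hessian $H=\partial^2L/\partial\theta\,\partial\theta^\top$ is positive definite, and*

$$J=-H^{-1}\frac{\partial^2L}{\partial\theta\,\partial\operatorname{vech}(S)^\top}.$$

## 2. Previous work and what is new

MDFA is due to Kiers (see Sočan [10]) and de Leeuw [5]. Adachi and Trendafilov [1] studied its algebraic properties. Theorem 1 is Theorem 3.4 of Terada [11]. Parts (b) and (c) of Theorem 2 together give his Theorem 3.5, which additionally assumes that $H$ is nonsingular.

The simplest earlier proof I know is Terada's. Yamashita [12] extends the results to structural equation models by the same route, citing Terada's distance formula and Shapiro's general theory [9]. He also assumes a nonsingular Hessian. He gives a sandwich covariance formula whose weight matrix is a numerically evaluated Hessian of $d^2$.

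The main contribution here is a simpler proof.

| Task | Proof in [11] | Proof here |
|---|---|---|
| Remove the scores $Z$ | Solve for $Z$ by singular value decomposition and identify the minimum with $d^2$ | Families of vectors with equal Gram matrices are isometric |
| Consistency | Metric properties of $d$, uniform convergence of the loss, separation of its minima | Comparison with one feasible point |
| Identification | Cite Anderson–Rubin and assume that $H$ is nonsingular | Read $\theta$ off $\Sigma(\theta)$ by two formulas |
| Linearization | Contour-integral smoothness lemma after Freidlin [6], Shapiro's local uniqueness theorem, implicit differentiation of the minimizer | Lagrange's rule, then multiply out $S=(I+K)\hat\Sigma(I+K)$ |

We use only textbook linear algebra and calculus, the strong law, the central limit theorem and Slutsky's lemma. We never need the minimizer to be unique or differentiable. Matrix square roots enter the proof only because Terada's statements contain $d^2$.

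The argument also gives three results not in [11]: the removal of the Hessian hypothesis, the deterministic bound (a), and explicit least squares weights for MDFA (Section 4).

Several ingredients are classical. Step 1 is the idea behind the Procrustes description of $d$ in [4]. Formula (4) is the Anderson–Rubin identification argument [3] in the explicit form of Ihara and Kano [7]. Linearizing Lagrange equations goes back at least to Aitchison and Silvey [2]. The matrix (9) is the Gaussian optimal transport map [8, 4].

## 3. Proof

Steps 1–4 are deterministic until they invoke a limit theorem. In them, an $O(\cdot)$ bound is asserted for all sufficiently small $\delta$. Its constant and threshold do not depend on $n$, the data, or the choice of minimizer.

### Step 1. MDFA is a nearest-point problem

Let $\mathcal C$ be the space of $n\times p$ matrices with centered columns. Put $Y=X/\sqrt n\in\mathcal C$, so that $Y^\top Y=S$. For every $\Phi$,

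$$\{Z\Phi^\top/\sqrt n:Z\in\mathcal Z\}=\{B\in\mathcal C:B^\top B=\Phi\Phi^\top\}.$$

The inclusion $\subseteq$ is immediate. Conversely, let $B$ belong to the right side. Pick any $Z\in\mathcal Z$, which is possible because $\dim\mathbf 1^\perp=n-1\ge m+p$. The columns of $Z\Phi^\top/\sqrt n$ and those of $B$ lie in $\mathbf 1^\perp$ and have the same Gram matrix. So a linear isometry $Q$ of $\mathbf 1^\perp$ carries the former to the latter. Then $B=(QZ)\Phi^\top/\sqrt n$ with $QZ\in\mathcal Z$.

Consequently, the estimator in either theorem, together with some $\hat B$, solves

$$\text{minimize }\|Y-B\|^2\text{ over }B\in\mathcal C\text{ and admissible }\Phi,\quad\text{subject to }B^\top B=\Phi\Phi^\top. \tag{1}$$

Write $\hat\Sigma=\hat B^\top\hat B$ for the fitted covariance and $R=Y-\hat B$ for the residual.

### Step 2. One comparison gives consistency

For positive definite $M$, let $c(M)$ be its lower triangular Cholesky factor, so that $M=c(M)c(M)^\top$. The map $c$ is smooth, because the Cholesky recursion uses only arithmetic and square roots of positive numbers.

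For small $\delta$, $S$ is positive definite. The matrix $P=Yc(S)^{-\top}$ has centered orthonormal columns, and $Y=Pc(S)^\top$. Thus $B=Pc(\Sigma_0)^\top$, together with the true parameter, is feasible in (1). Hence

$$\|R\|\le\|Pc(S)^\top-Pc(\Sigma_0)^\top\|=\|c(S)-c(\Sigma_0)\|=O(\delta). \tag{2}$$

Since $\|Y\|^2=\operatorname{tr}S=O(1)$, it follows that

$$\hat\Sigma=(Y-R)^\top(Y-R)=S+O(\delta)=\Sigma_0+O(\delta). \tag{3}$$

By the strong law, $\delta\to0$ almost surely, and then $\hat\Phi_n\hat\Phi_n^\top\to\Sigma_0$ by (3). So every limit point $\Phi$ of $(\hat\Phi_n)$ in the compact set $\Theta_\Phi$ satisfies $\Phi\Phi^\top=\Sigma_0$. This is the second claim of Theorem 1. The first claim follows because $d^2$ is continuous and $d^2(\Sigma_0,\Sigma_0)=0$. **This proves Theorem 1.**

### Step 3. Reading off the parameter

Assume from now on the hypotheses of Theorem 2. Suppose that $M=\Sigma(\theta)$ is near $\Sigma_0$ and that all $\lambda_{jj}\ge0$. We do not assume that $\theta$ is near $\theta_0$. Subscripts on $\Lambda$ below select rows.

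Given $i$, the Anderson–Rubin condition provides disjoint sets $\alpha,\beta$ of $m$ rows each, both avoiding $i$, on which $\Lambda_0$ is invertible. The blocks $M_{\alpha\beta}$, $M_{i\beta}$ and $M_{\alpha i}$ contain no diagonal entry of $M$, so

$$M_{\alpha\beta}=\Lambda_\alpha\Lambda_\beta^\top,\qquad M_{i\beta}=\Lambda_i\Lambda_\beta^\top,\qquad M_{\alpha i}=\Lambda_\alpha\Lambda_i^\top .$$

The first block is invertible at $\Sigma_0$, hence near it. Then $\Lambda_\alpha$ and $\Lambda_\beta$ are invertible, and cancelling them gives

$$u_i=M_{ii}-M_{i\beta}M_{\alpha\beta}^{-1}M_{\alpha i}. \tag{4}$$

Put $G=M-\operatorname{diag}(u)=\Lambda\Lambda^\top$ and $\tau=\{1,\dots,m\}$. The block $G_{\tau\tau}=\Lambda_\tau\Lambda_\tau^\top$ is positive definite at $M=\Sigma_0$, hence near it by (4). Since $\Lambda_\tau$ is lower triangular with nonnegative diagonal, $\Lambda_\tau=c(G_{\tau\tau})$. The first $m$ columns of $G$ are $G_{\bullet\tau}=\Lambda\Lambda_\tau^\top$, so

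$$\Lambda=G_{\bullet\tau}\,c(G_{\tau\tau})^{-\top}. \tag{5}$$

Formulas (4) and (5) make sense for every symmetric $M$ near $\Sigma_0$. They define a smooth map $g$ with $g(\Sigma(\theta))=\theta$ for all $\theta$ as above. Differentiating at $\theta_0$ gives $g'(\Sigma_0)D=I$. Thus $D$ is injective and $D^*WD$ is positive definite. Moreover, by (3),

$$h:=\hat\theta_n-\theta_0=g(\hat\Sigma)-g(\Sigma_0)=O(\delta).$$

### Step 4. Lagrange's rule gives the limit law

For small $\delta$, $\hat\theta_n$ is therefore interior to $\Theta$. Consider the constraint map $(B,\theta)\mapsto B^\top B-\Sigma(\theta)\in\mathrm{Sym}$. For $K\in\mathrm{Sym}$, its derivative at $(\hat B,\hat\theta_n)$ sends $(\hat BK,0)$ to $A_{\hat\Sigma}(K)$, so this derivative is onto. By Lagrange's rule there is a $K\in\mathrm{Sym}$ for which $(\hat B,\hat\theta_n)$ is a stationary point on $\mathcal C\times\mathbb R^q$ of

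$$\|Y-B\|^2+\langle K,\,B^\top B-\Sigma(\theta)\rangle .$$

The gradient in $B$ is $2(\hat BK-R)$, which lies in $\mathcal C$. Stationarity therefore says

$$R=\hat BK,\qquad \Sigma'(\hat\theta_n)^*K=0. \tag{6}$$

The first equation gives $K=\hat\Sigma^{-1}\hat B^\top R$. This is $O(\delta)$ by (2), (3) and $\|\hat B\|^2=\operatorname{tr}\hat\Sigma$. The second equation then gives $D^*K=O(\delta^2)$, because $\Sigma'(\hat\theta_n)=D+O(\delta)$.

The first equation also says that $Y=\hat B(I+K)$. Taking Gram matrices yields the exact identity

$$\Sigma_0+\Delta=(I+K)\,\Sigma(\theta_0+h)\,(I+K). \tag{7}$$

Multiplying out gives $\Delta=Dh+A_{\Sigma_0}(K)+O(\delta^2)$, that is,

$$K=W(\Delta-Dh)+O(\delta^2). \tag{8}$$

Applying $D^*$, we get $D^*WDh=D^*W\Delta+O(\delta^2)$. So $h=J\Delta+O(\delta^2)$, **which proves (a).**

If $E\|x_1\|^4<\infty$, the central limit theorem applied to

$$S=\frac1n\sum_{i=1}^n(x_i-\mu)(x_i-\mu)^\top-(\bar x-\mu)(\bar x-\mu)^\top$$

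gives $\sqrt n\operatorname{vech}\Delta\Rightarrow N(0,\Gamma)$, where $\Gamma=\operatorname{Cov}\operatorname{vech}\{(x_1-\mu)(x_1-\mu)^\top\}$. In particular, $\sqrt n\,\delta^2\to0$ in probability. Part (a) and Slutsky's lemma now **prove (b).**

### Step 5. Agreement with Terada's formula for $J$

Now let $h$ and $\Delta$ be free small variables, and put $r=\|h\|+\|\Delta\|$. With $\Sigma=\Sigma(\theta_0+h)$ and $S=\Sigma_0+\Delta$, define $K\in\mathrm{Sym}$ by

$$I+K=\Sigma^{-1/2}(\Sigma^{1/2}S\Sigma^{1/2})^{1/2}\Sigma^{-1/2}. \tag{9}$$

The square root is smooth on positive definite matrices, since it inverts $M\mapsto M^2$, whose derivative $A_M$ is invertible. Thus $K$ and $L$ are smooth. Also $K=O(r)$, because $K$ vanishes at $r=0$.

Direct multiplication shows that this $K$ satisfies (7). So (8) holds with $r$ in place of $\delta$, and

$$
\begin{aligned}
L(\theta_0+h,S)&=\operatorname{tr}\{\Sigma+(I+K)\Sigma(I+K)-2(I+K)\Sigma\}=\operatorname{tr}(K\Sigma K)\\
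&=\tfrac12\langle K,A_{\Sigma_0}(K)\rangle+O(r^3)
=\tfrac12\langle\Delta-Dh,\,W(\Delta-Dh)\rangle+O(r^3).
\end{aligned}
$$

Hence $H=D^*WD$, which is positive definite, and the mixed second derivative is $-D^*W$. **This proves (c).** ∎

## 4. Two complements

Neither result in this section is used above.

**Corollary 3 (explicit weights).** *Under the hypotheses of Theorem 2, let $u_1,\dots,u_p$ be the true unique variances. For every $\Delta\in\mathrm{Sym}$,*

$$J\Delta=\operatorname*{arg\,min}_{h\in\mathbb R^q}\ \sum_{i,j}\frac{(\Delta-Dh)_{ij}^2}{u_i+u_j}.$$

*Proof.* Put $h=J\Delta$ and $K=W(\Delta-Dh)$, so that $D^*K=0$. The loading coordinates of this equation say that $(K\Lambda_0)_{jk}=0$ for $j\ge k$. Thus $K\Lambda_0$ consists of a strictly upper triangular $m\times m$ block $N$ above zero rows.

The matrix $\Lambda_0^\top K\Lambda_0=(\Lambda_0)_\tau^\top N$ is both symmetric and strictly upper triangular, so it is zero. Since $(\Lambda_0)_\tau$ is invertible, $N=0$, and so $K\Lambda_0=0$. Therefore

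$$(\Delta-Dh)_{ij}=(K\Sigma_0+\Sigma_0K)_{ij}=(u_i+u_j)K_{ij}.$$

So $D^*K=0$ is the normal equation of the stated least squares problem. That problem is strictly convex because $D$ is injective. ∎

To first order, MDFA is thus least squares on the covariance entries with weights $1/(u_i+u_j)$. When the unique variances are equal, it agrees to first order with ordinary least squares.

For completeness, we also recover Terada's distance formula [11, Proposition 3.1].

**Proposition 4.** *For every $\Phi\in\Theta_\Phi$, $L_n(\Phi)=d^2(\Phi\Phi^\top,S)$.*

*Proof.* Put $\Sigma=\Phi\Phi^\top$. Both sides are continuous in $Y\in\mathcal C$, and matrices of full column rank are dense in $\mathcal C$. We may therefore assume that $S$ is positive definite. Let $T$ be the positive definite matrix on the right side of (9), so that $T\Sigma T=S$. Whenever $B^\top B=\Sigma$, expanding the squares gives

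$$\|Y-B\|^2=d^2(\Sigma,S)+\|YT^{-1/2}-BT^{1/2}\|^2 .$$

The last term vanishes at $B=YT^{-1}$, which is centered and satisfies $B^\top B=\Sigma$. Now apply Step 1. ∎
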